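\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\An{\mathcal{A}_n}
\def\KK{\mathcal{K}}
\def\DD{\mathcal{D}}
\def\RR{\mathcal{R}}
\def\M{\mathsf{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title{On the kernel of the holonomy of a perturbed Hamiltonian foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the kernel of the holonomy representation of an arbitrary
deformation of a generic plane polynomial Hamiltonian foliation. Unless the
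representation is trivial, its kernel is normally generated by loops around
points at infinity. For an explicit Zariski open set of perturbations of the
same degree, every cycle therefore has a non-zero
Poincar\'e-Pontryagin-Melnikov function. We deduce that, in every degree, no
identity cycle of a Hamiltonian foliation, or more generally of a Darboux
foliation, is persistent. The proof turns the invariance of the kernel under
Dehn twists into linear differential equations.
\end{abstract}

\section{Introduction}

Let $\An$ be the vector space of polynomial one-forms of degree at most $n$ on
$\C^2$. A non-zero form $\theta\in\An$ defines a foliation on the complement of
its zeros. A \emph{cycle} is a non-trivial free homotopy class of loops on a
leaf, and it is an \emph{identity cycle} if its holonomy is the identity. We
call a cycle \emph{persistent} if its return map is the identity for all forms
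of $\An$ close to $\theta$. Thus a non-persistent identity cycle disappears, or
becomes a limit cycle, under some arbitrarily small perturbation in $\An$.
Anosov's conjecture on the topology of leaves contains the following statement.

\begin{conj}\label{conj1}
A generic form in $\An$ has no identity cycles.
\end{conj}

Gavrilov, Movasati and Nakai \cite{gmn} singled out a special case.

\begin{conj}[{\cite[Conjecture 3]{gmn}}]\label{conj2}
No cycle of a Hamiltonian form $df\in\An$ is persistent.
\end{conj}

Ilyashenko and Pyartli \cite{ilpy} proved Conjecture \ref{conj2} for $n>2$, and
showed that the holonomy group at infinity of a generic foliation is free. For
projective foliations with no invariant line, Anosov's conjecture is known near
the Jouanolou foliation of degree two, by Alvarez and Deroin \cite{ad}; see
\cite{geh} for the stability of this foliation in higher degrees.

A finer problem is to decide which cycles survive a \emph{given} perturbation
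$df+\eps\omega=0$. Let $F$ be the fundamental group of a regular fiber of $f$,
and $(F^k)$ its lower central series. The holonomy along $\delta\in F$ has an
expansion
$$
h_\delta(t)=t+\eps M_1(t)+\eps^2M_2(t)+\cdots ,
$$
whose coefficients are the Poincar\'e-Pontryagin-Melnikov functions. For generic
$f$, Ilyashenko \cite{il69} proved that a vanishing cycle survives a
perturbation of degree $n$ only if $\omega$ is exact. Movasati and Nakai
\cite{mn} reached the same conclusion for the commutator of two suitable
vanishing cycles. The main theorem of \cite{gmn} states that for generic
$(f,\omega)$ and every $k$, \emph{some} cycle in $F^k$ has $M_k\not\equiv0$. That
paper also destroys the cycles in $F^2\setminus F^3$ when $n=2$, and exhibits
cycles in $F^5\setminus F^6$ whose function $M_5$ always vanishes. The structure
of the higher functions $M_j$ has since been studied in \cite{mnop1,mnop2}.

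The present paper solves this problem for all cycles, when $f$ is Morse-plus
(see \S\ref{ham}) of degree $n+1\geq3$. Our main result is Theorem \ref{kernel}:

\medskip\noindent
\emph{For any deformation of $df$, of any degree, either all loops of the fiber
have trivial holonomy, or the loops with trivial holonomy form a subgroup
normally generated by loops around some of the points at infinity.}

\medskip\noindent
For perturbations of degree $n$ we obtain an explicit coprimality condition on
$(f,\omega)$ under which \emph{every} cycle has a non-zero function $M_j$. We
also show that a cycle which is non-contractible in the compactified fiber
survives only under Hamiltonian perturbations (Theorem \ref{degn}). These
statements contain the main theorem of \cite{gmn}, and examples show that they
are sharp. In particular, the index $j$ cannot be bounded in terms of the
position of the cycle in the lower central series (Example \ref{unbounded}).

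We then prove Conjecture \ref{conj2} for all $n$ and all $f$, including the
remaining case $n=2$. We extend it to all Darboux foliations, whose leaves are
in general transcendental (Theorem \ref{darboux}). We do not prove Conjecture
\ref{conj1}. It amounts to the emptiness of the open set of forms having a
persistent cycle, and we show only that this set misses the closure of the
Darboux forms.

The core of the proof is Theorem \ref{abstract}, a statement about surface groups
which is proved in \S\ref{formal} and \S\ref{core} without reference to
foliations. To a loop $w$ with trivial holonomy we attach its equivariant
intersection numbers with all other loops, and we regard these as differential
operators. The kernel of the holonomy is invariant under the Dehn twists of the
monodromy. This forces certain combinations of the operators to have too many
solutions, so that they vanish. Two ingredients are borrowed from the topology
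of surfaces. The first is the description of the derivative of a twist by
intersection points, as in Goldman \cite{gol}. The second is the study of planar
coverings by Maskit \cite{mas} and, through equivariant intersection numbers, by
Papakyriakopoulos \cite{pap}.

\section{Formal holonomy and differential operators}\label{formal}

Let $\KK$ be the field of germs of meromorphic functions of $t$ at a point $t_0$,
and put
$$
\partial=d/dt,\qquad \DD=\KK[\partial],\qquad \RR=\DD((\eps)).
$$
The ring $\RR$ has no zero divisors and acts on $\KK((\eps))$. The \emph{order}
and the \emph{leading coefficient} of a series always refer to the lowest power
of $\eps$. We identify $\phi\in\KK((\eps))$ with the vector field $\phi\partial$,
so that
$$
[\phi,\psi]=\phi\psi'-\phi'\psi,\qquad \ad\phi=\phi\partial-\phi'\in\RR .
$$

\begin{defi}
A \emph{formal holonomy} on a group $F$ assigns to each $\gamma\in F$ a series
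$h_\gamma\in t+\eps\KK[[\eps]]$, in such a way that
$h_{\gamma\delta}=h_\delta\circ h_\gamma$. Composition is defined by Taylor's
formula.
\end{defi}

The substitution $\psi\mapsto\psi\circ h_\gamma$ is a ring automorphism congruent
to the identity modulo $\eps$. It is therefore the exponential of a unique vector
field $V_\gamma\in\eps\KK[[\eps]]$, which has the same order and leading
coefficient as $h_\gamma-t$. The action of $h_\gamma$ on vector fields is the
operator
$$
A_\gamma=\exp(\ad V_\gamma)\in1+\eps\DD[[\eps]],\qquad
A_\gamma\psi=\frac{\psi\circ h_\gamma}{h_\gamma'} .
$$
We have
$$
V_{\gamma\delta}=\log(e^{V_\gamma}e^{V_\delta}),\qquad
A_{\gamma\delta}=A_\gamma A_\delta,\qquad
V_{g\gamma g^{-1}}=A_gV_\gamma .
$$
Put $K=\{\gamma:h_\gamma=t\}$ and $\Gamma=F/K$. Since $V_{\gamma^j}=jV_\gamma$,
the group $\Gamma$ is torsion-free. If $K\neq F$, let $\kappa$ be the least order
of the fields $V_\gamma$, and write
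\begin{equation}\label{mu}
V_\gamma=\eps^\kappa\mu(\gamma)+O(\eps^{\kappa+1}).
\end{equation}
Then $\mu$ is a non-zero homomorphism from $F$ to the additive group $\KK$.

\begin{lem}\label{ops}
Let $P\in\RR$.
\begin{description}
\item[(a)] If $P$ annihilates a family of series whose leading coefficients span
an infinite-dimensional vector space over $\C$, then $P=0$.
\item[(b)] If $\gamma\notin K$ and $PV_\gamma=0$, then $P=Q(1-A_\gamma^{-1})$ for
some $Q\in\RR$.
\item[(c)] The ring homomorphism $\Z[\Gamma]\to\RR$, $g\mapsto A_g$, is
injective.
\end{description}
\end{lem}

\begin{proof}
(a) If $P\neq0$, its leading coefficient is a non-zero linear differential
operator which annihilates all these leading coefficients. This is impossible.

(b) Let $\phi$ denote multiplication by $V_\gamma$. The operator $P\phi$
annihilates $1$, so $P\phi=P_1\partial$ with $P_1\in\RR$. Since
$\ad V_\gamma=\phi^2\partial\phi^{-1}$, we get $P=P_1\phi^{-2}\ad V_\gamma$.
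Finally, $1-A_\gamma^{-1}=E\ad V_\gamma$, where
$E=1-\frac12\ad V_\gamma+\cdots$ is invertible.

(c) Suppose that $\sum c_gA_g=0$. Applying this operator to $t^j$ gives
$\sum (c_g/h_g')h_g^j=0$ for all $j\geq0$. The $h_g$ are distinct elements of the
field $\KK((\eps))$, so all $c_g$ vanish by Vandermonde's determinant.
\end{proof}

From now on we regard $\Z[\Gamma]$ as a subring of $\RR$. By a \emph{differential
relation} between elements of $\KK$ we mean a polynomial relation, with
coefficients in $\C$, between these elements and their derivatives.

\begin{lem}\label{sl2}
Let $u,v\in\KK$ be not both zero. Suppose that every differential relation
satisfied by $(u,v)$ is satisfied by all its images under $SL_2(\Z)$. Then $u,v$
are linearly independent over $\C$, and so are the elements $(\ad u)^jv$,
$j\geq0$.
\end{lem}

\begin{proof}
By Zariski density we may replace $SL_2(\Z)$ by $SL_2(\C)$. A non-trivial linear
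relation between $u$ and $v$ would imply all linear relations, so there is none.
In particular $z=[u,v]\neq0$.

Suppose that $\sum c_j(\ad u)^jv=0$ non-trivially. The substitution
$(u,v)\mapsto(su,s^{-1}v)$ multiplies the $j$-th term by $s^{j-1}$, so
$(\ad u)^jv=0$ for some $j$. The least such $j$ is at least $2$. An element
commuting with $u$ is a constant multiple of $u$, whence $(\ad u)^{j-1}v=cu$ with
$c\in\C^*$. The same substitution now gives $s^{j-2}=s$. Thus $j=3$ and
$[u,z]=cu$. The substitution $(u,v)\mapsto(v,-u)$ gives $[v,z]=cv$. By the Jacobi
identity,
$$
0=[[u,v],z]=[[u,z],v]+[u,[v,z]]=2cz ,
$$
a contradiction.
\end{proof}

\section{Kernels invariant under Dehn twists}\label{core}

Let $S$ be a closed connected oriented surface with a finite non-empty set of
points removed, and let $F=\pi_1(S,*)$. A loop is \emph{peripheral} if it is
freely homotopic to a small circle around a puncture. Consider a formal holonomy
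on $F$ with $K\neq F$, and extend $\mu$ linearly to $H_1(S,\Q)$. Let $\M$ be a
group of mapping classes of $S$. We make three assumptions.
\begin{description}
\item[H1] The group $\M$ is generated by Dehn twists. It contains the twists
about two simple closed curves $\alpha,\beta$ which meet transversally at exactly
one point. The $\M$-orbit of $\alpha$ spans $H_1(S,\Q)$.
\item[H2] The normal subgroup $K$ is invariant under $\M$.
\item[H3] For $m\in\M$, every differential relation between elements
$\mu(\gamma_1),\dots,\mu(\gamma_r)$ also holds between
$\mu(m\gamma_1),\dots,\mu(m\gamma_r)$.
\end{description}

\begin{theo}\label{abstract}
Under assumptions {\bf H1}--{\bf H3}, the group $K$ is the normal closure of the
peripheral loops which it contains.
\end{theo}

The proof needs some notation and two auxiliary results. Let $N\subset K$ be the
normal closure in question. Let $\hat S$ be obtained from $S$ by filling in the
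punctures whose peripheral loops lie in $K$, so that $\pi_1(\hat S)=F/N$. Let
$\Sigma\to\hat S$ be the covering with fundamental group $K/N$. Its deck group is
$\Gamma$. We have to show that $\Sigma$ is simply connected.

Fix a point $\tilde*\in\Sigma$ over $*$, and denote by $\tilde\gamma$ the lift of
$\gamma\in F$ which starts there. Let $w$ be a smooth loop in $S$, in general
position and avoiding $*$, whose conjugacy class lies in $K$. Choose a lift
$\tilde w$, which is a closed loop. Using intersection numbers in $\Sigma$, put
$$
L(\gamma)=\sum_{g\in\Gamma}(\tilde w\cdot g\tilde\gamma)\,g\ \in\Z[\Gamma].
$$
The sum is finite and depends only on $\gamma\in F$. Since the lift of
$\gamma\delta$ is $\tilde\gamma$ followed by $\gamma\tilde\delta$, we have the
cocycle rule
\begin{equation}\label{cocycle}
L(\gamma\delta)=L(\gamma)+L(\delta)A_\gamma^{-1}.
\end{equation}
For any $Q\in\RR$, the map $\gamma\mapsto Q(1-A_\gamma^{-1})$ satisfies the same
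rule.

\begin{prop}\label{cobound}
There is $Q\in\RR$ such that $L(\gamma)=Q(1-A_\gamma^{-1})$ for all $\gamma\in F$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\gamma$ be freely homotopic to a simple closed curve whose
twist $T$ belongs to $\M$. We claim that
\begin{equation}\label{twist}
L(\gamma)V_\gamma=0 .
\end{equation}
By (\ref{cocycle}),
$$
L(g\gamma g^{-1})=L(g)+L(\gamma)A_g^{-1}-L(g)A_gA_\gamma^{-1}A_g^{-1}.
$$
As $A_\gamma V_\gamma=V_\gamma$, the left side of (\ref{twist}) depends only on
the conjugacy class of $\gamma$. We may therefore assume that $\gamma$ is a simple
loop through $*$, transverse to $w$.

Join $*$ to the origin of $w$ by a path $c$ which lifts to a path from $\tilde*$
to the origin of $\tilde w$. Let $p_1,\dots,p_l$ be the crossings of $w$ with
$\gamma$, in their order along $w$, and let $e_i=\pm1$ be their signs. Let
$g_i\in F$ be the loop which follows $c$, then $w$ up to $p_i$, and then $\gamma$
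backwards to $*$. The lift of $p_i$ to $\tilde w$ lies on $g_i\tilde\gamma$, so
$L(\gamma)=\sum e_ig_i$.

After replacing $T$ by $T^{-1}$ if necessary, the loop $T^j(w)$ is obtained from
$w$ by inserting $\gamma^{je_i}$ at each $p_i$. It is thus freely homotopic to
$$
(g_1\gamma^{je_1}g_1^{-1})\cdots(g_l\gamma^{je_l}g_l^{-1})\,(cwc^{-1}).
$$
By {\bf H2},
$$
\exp(je_1A_{g_1}V_\gamma)\cdots\exp(je_lA_{g_l}V_\gamma)=1
\qquad\text{for all }j\in\Z .
$$
Modulo any power of $\eps$, the left side is a polynomial in $j$. Its linear term
must vanish, and this is (\ref{twist}).

\medskip
\emph{Step 2.} Fix $m\in\M$. Join $*$ by a path to the common point of $m\alpha$
and $m\beta$, and let $a,b\in F$ be the two resulting loops. We claim that there
is $Q_m\in\RR$ such that
\begin{equation}\label{handle}
L(\gamma)=Q_m(1-A_\gamma^{-1})\qquad\text{for all }\gamma\in\langle a,b\rangle .
\end{equation}
Put $u=\mu(a)$ and $v=\mu(b)$. If $u$ were zero, $\mu$ would vanish on the orbit
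of $\alpha$ by {\bf H3}, hence everywhere by {\bf H1}. So $u\neq0$. The twists
about $m\alpha$ and $m\beta$ lie in $\M$, and they generate $SL_2(\Z)$ on the
lattice spanned by the homology classes of $a,b$. By {\bf H3}, Lemma \ref{sl2}
applies to $(u,v)$.

By (\ref{twist}) and Lemma \ref{ops}(b), $L(a)=Q_m(1-A_a^{-1})$ for some $Q_m$.
Consider the cocycle $L_m(\gamma)=L(\gamma)-Q_m(1-A_\gamma^{-1})$. It satisfies
$L_m(\gamma)V_\gamma=L(\gamma)V_\gamma$ for all $\gamma$. Since $L_m(a)=0$, we
have $L_m(ba^j)=L_m(b)$. The loop $ba^j$ is freely homotopic to the image of
$m\beta$ under a power of the twist about $m\alpha$, so Step 1 applies to it.
Hence
$$
L_m(b)\,\log(e^{V_b}e^{jV_a})=0\qquad\text{for all }j\in\Z .
$$
Again this expression is polynomial in $j$ modulo any power of $\eps$. Thus
$L_m(b)$ annihilates, for each $i$, the sum $Z_i$ of the terms of degree $i$ in
$V_a$ in the Campbell-Hausdorff series $\log(e^{V_b}e^{V_a})$. The part of this
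series which is linear in $V_b$ equals
$$
\frac{\ad V_a}{e^{\ad V_a}-1}\,V_b=\sum_{i\geq0}\frac{B_i}{i!}(\ad V_a)^iV_b,
$$
where $B_i$ are the Bernoulli numbers. For even $i\geq2$ we have $B_i\neq0$ and
$$
Z_i=\frac{B_i}{i!}\,\eps^{\kappa(i+1)}(\ad u)^iv+O(\eps^{\kappa(i+1)+1}).
$$
These leading coefficients are linearly independent by Lemma \ref{sl2}. Lemma
\ref{ops}(a) gives $L_m(b)=0$, and (\ref{handle}) follows.

\medskip
\emph{Step 3.} Let $Q=Q_1$ and $L_1$ correspond to $m=1$, and suppose that
$L_1\neq0$. The orders of its values are bounded below. Let $r$ be the least of
them, and let $\ell(\gamma)\in\DD$ be the coefficient of $\eps^r$ in
$L_1(\gamma)$. As $A_\gamma\equiv1$ modulo $\eps$, the map $\ell$ is a non-zero
homomorphism. We extend it to $H_1(S,\Q)$. It vanishes on the plane $\Pi$ spanned
by $\alpha$ and $\beta$.

For $m\in\M$ and $\gamma$ in the corresponding subgroup $\langle a,b\rangle$,
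formula (\ref{handle}) gives
$$
L_1(\gamma)=(Q_m-Q)\bigl(\eps^\kappa\ad\mu(\gamma)+O(\eps^{\kappa+1})\bigr).
$$
Since $\mu(a)\neq0$, the order of $Q_m-Q$ is at least $r-\kappa$. Hence on $m\Pi$
we have $\ell(\gamma)=q_m\ad\mu(\gamma)$ for some $q_m\in\DD$. By Lemma \ref{sl2},
$\mu$ is injective on $m\Pi$. Therefore $\ell$ is either zero or injective on
$m\Pi$.

A Dehn twist $T$ fixes pointwise a subspace of $H_1(S,\Q)$ of codimension at most
one, so the planes $m\Pi$ and $T^{\pm1}m\Pi$ have a non-zero common vector. If
$T\in\M$ and $\ell$ vanishes on the first plane, it thus vanishes on the second.
As $\M$ is generated by twists, $\ell$ vanishes on every $m\Pi$. By {\bf H1},
$\ell=0$, a contradiction.
\end{proof}

\begin{lem}\label{null}
If $w$ is disjoint from some loop $\gamma\notin K$, then $\tilde w$ is homologous
to zero in $\Sigma$.
\end{lem}

\begin{proof}
Take the base point on $\gamma$. Then $L(\gamma)=0$ and $1-A_\gamma^{-1}\neq0$, so
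$Q=0$ in Proposition \ref{cobound}. By Lemma \ref{ops}(c), $\tilde w$ has zero
intersection number with every path joining two points of $\Gamma\tilde*$.

For $z\in\Sigma\setminus\tilde w$, let $\chi(z)$ be the intersection number of
$\tilde w$ with a path from $\tilde*$ to $z$. This function is well defined and
vanishes on $\Gamma\tilde*$. It defines a locally finite $2$-chain with boundary
$\pm\tilde w$. We show that its support is compact.

Remove from $\hat S$ small open discs around its punctures, disjoint from $w$ and
$*$. This leaves a compact surface $S_0$. For a metric lifted from $S_0$, every
point over $S_0$ is joined to $\Gamma\tilde*$ by a path of bounded length. So
$\chi$ vanishes outside a compact part of the preimage of $S_0$. The peripheral
loops of $\hat S$ have infinite order in $\Gamma$. Each component lying over a
removed disc is therefore a half-plane, whose boundary leaves every compact set.
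The function $\chi$ is constant on such a component, and hence zero.
\end{proof}

We also use Maskit's planarity theorem \cite{mas} (see also \cite{bow}), in the
following form.

\medskip\noindent
\emph{If a regular covering of a closed oriented surface is planar and not simply
connected, then its defining subgroup contains a positive power of a
non-contractible simple closed curve.}

\begin{proof}[Proof of Theorem \ref{abstract}]
Suppose first that $\hat S$ has a puncture. Every loop $w$ is disjoint from a
small circle around it, and this circle is not in $K$. By Lemma \ref{null},
$H_1(\Sigma,\Z)=0$. But $\pi_1(\Sigma)$ is a subgroup of the free group
$\pi_1(\hat S)$. It is therefore free, and so trivial.

Suppose now that $\hat S$ is closed. Proposition \ref{cobound} gives $L(\gamma)=0$
for all $w$ and $\gamma$ in $K$. The intersection form of $\Sigma$ thus vanishes,
that is, $\Sigma$ is planar. Assume that it is not simply connected. Since
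$\Gamma$ is torsion-free, Maskit's theorem gives a simple closed curve $w$ in $K$
which is non-contractible in $\hat S$.

If all loops disjoint from $w$ were in $K$, van Kampen's theorem would show that
$\Gamma$ is cyclic. But $\Gamma$ is not abelian: in the notation of Step 2, the
field attached to the commutator of $a$ and $b$ has leading term
$\eps^{2\kappa}[u,v]\neq0$. So Lemma \ref{null} applies to $w$. The simple curve
$\tilde w$ then bounds a compact subsurface of $\Sigma$. This subsurface is
planar and has one boundary component, so it is a disc. Hence $w$ is contractible
in $\hat S$, a contradiction.
\end{proof}

\section{The holonomy of a perturbed Hamiltonian foliation}\label{ham}

A polynomial $f$ of degree $n+1$ is \emph{Morse-plus} if its top homogeneous part
$f_{n+1}$ is square-free and it has $n^2$ distinct critical values. Such
polynomials form a Zariski open dense set. Fix a regular value $t_0$, and put
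$S=f^{-1}(t_0)$ and $F=\pi_1(S,*)$. The surface $S$ is a compact Riemann surface
$\bar S$ with $n+1$ points removed. Consider a deformation
\begin{equation}\label{def}
df+\eps\omega_1+\eps^2\omega_2+\dots=0,
\end{equation}
where the $\omega_i$ are polynomial one-forms of arbitrary degrees. On a
transversal through $*$, parametrized by $t=f$, it defines a formal holonomy on
$F$. The series (\ref{def}) need not converge, since each coefficient of
$h_\gamma$ depends on finitely many $\omega_i$.

\begin{theo}\label{kernel}
Let $f$ be Morse-plus of degree $n+1\geq3$, and let $K$ be the kernel of the
holonomy of {\rm(\ref{def})}. Then either $K=F$, or $K$ is the normal closure of
the peripheral loops which it contains.
\end{theo}

\begin{proof}
Assume that $K\neq F$. We check {\bf H1}--{\bf H3} for the monodromy group $\M$ of
$f$, viewed in the mapping class group of $S$.

By Picard-Lefschetz theory, $\M$ is generated by the Dehn twists about the
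vanishing cycles. The orbit of any vanishing cycle spans $H_1(S,\Q)$; see
\cite{il69} and \cite[\S26]{iy}. To find $\alpha$ and $\beta$, consider
$y^2+x^3+g$, where $g$ is a generic homogeneous polynomial of degree $n+1$. It has
a critical point of type $A_2$. A nearby Morse-plus polynomial therefore has two
vanishing cycles which meet transversally at one point \cite{agv}. The Morse-plus
polynomials form a connected set, along which the fibrations and their vanishing
cycles vary by isotopy. So $f$ has such a pair as well. This proves {\bf H1}.

The other two conditions express a standard fact \cite{gi,ga05}. Changing the
transversal, or moving a loop by a free homotopy in its fiber, conjugates
$h_\gamma$ by a series congruent to $t$ modulo $\eps$. This changes neither the
order nor the leading coefficient of $h_\gamma-t$. Now transport $\gamma$ over a
path of regular values, covered by small discs. By the identity theorem the order
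stays constant, possibly infinite, and the leading coefficient is continued
analytically. For a closed path with monodromy $m$, it follows that $K$ is
invariant under $m$ and that $\mu(\gamma)$ continues to $\mu(m\gamma)$. Analytic
continuation preserves differential relations, so {\bf H2} and {\bf H3} hold.
Theorem \ref{abstract} now applies.
\end{proof}

\begin{rem}
The polynomial $f$ entered the proof only through {\bf H1}. The theorem thus holds
for any polynomial whose monodromy has this property. An example is $y^2+p(x)$,
where $p$ has degree $d\geq3$ and $d-1$ distinct critical values.
\end{rem}

We turn to perturbations of the same degree as $df$.

\begin{theo}\label{degn}
Let $f$ be Morse-plus of degree $n+1\geq3$. Let $\omega\in\An$, write
$d\omega=R\,dx\wedge dy$, and let $R_{n-1}$ be the homogeneous part of $R$ of
degree $n-1$. Denote by $M_j$ the Poincar\'e-Pontryagin-Melnikov functions of
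$df+\eps\omega$.
\begin{description}
\item[(a)] If $R_{n-1}$ and $f_{n+1}$ are coprime, then every $\delta\in F$,
$\delta\neq1$, has some $M_j\not\equiv0$.
\item[(b)] If $\omega$ is not exact, the same holds for every $\delta$ which is
non-contractible in $\bar S$. Moreover, for each $k\geq1$ there is
$\delta\in F^k\setminus F^{k+1}$ with $M_k\not\equiv0$.
\item[(c)] Let $\delta$ be non-contractible in $\bar S$. For $\theta\in\An$ close
to $df$, the return map along $\delta$ is the identity if and only if $\theta$ is
exact.
\end{description}
\end{theo}

Three examples show that Theorems \ref{kernel} and \ref{degn} are sharp.

\begin{exam}
Peripheral loops can lie in a proper kernel. Let $n\geq3$, let
$f=x^{n+1}+y^{n+1}+c_1x+c_2y$ with generic $c_1,c_2$, and let
$\omega=x\,dy-y\,dx$. Near a puncture of the fibers, use the coordinates
$\xi=1/x$ and $t=f$. The function $\eta=y/x$ satisfies
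$$
1+\eta^{n+1}+(c_1+c_2\eta)\xi^n=t\xi^{n+1},
$$
so it is holomorphic, and constant modulo $\xi^n$. Hence $\omega=\xi^{-2}d\eta$ is
holomorphic at $\xi=0$, and all peripheral loops have trivial holonomy. By
Theorem \ref{degn}(b), $K$ is exactly the kernel of $F\to\pi_1(\bar S)$.
\end{exam}

\begin{exam}
The condition on the critical values cannot be dropped. Let $f=l_1\cdots l_{n+1}$
define lines in general position, and let $\omega=f\sum c_i\,dl_i/l_i$, with
$\sum c_i=0$ and all $c_i\neq0$. On a fiber, $d\omega/df=\sum c_i\,dl_i/l_i$ has
the non-zero residues $(n+1)c_i$. By the residue computation below, $R_{n-1}$ and
$f_{n+1}$ are coprime. However, $(df+\eps\omega)/f$ is closed, so the holonomy
maps commute and $F^2\subset K$.
\end{exam}

\begin{exam}\label{unbounded}
For every $q\geq5$ there is $\delta\in F^5\setminus F^6$ such that
$M_1=\dots=M_q=0$ for every deformation (\ref{def}). The free group $F$ has rank
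$n^2\geq4$. In its rational Malcev completion, write its generators as $e^{X_i}$,
and consider
$$
s=\sum_{\sigma\in\mathfrak S_4}\sgn(\sigma)\,
\ad X_{\sigma1}\ad X_{\sigma2}\ad X_{\sigma3}\ad X_{\sigma4}\,(X_1).
$$
This Lie element is non-zero, because the word $X_1X_1X_2X_3X_4$ has coefficient
$1$. It is classical that $s$ vanishes on vector fields in one variable
\cite{raz}. Indeed, each monomial contains four derivatives, whereas a non-zero
alternating expression in four functions needs at least $0+1+2+3$. Modulo terms
of degree greater than $q$, some power $e^{ms}$, $m\geq1$, is the image of an
element $\delta\in F$. Then $\delta\in F^5\setminus F^6$ and
$V_\delta=O(\eps^{q+1})$.
\end{exam}

\begin{proof}[Proof of Theorem \ref{degn}]
We use the formulas $M_1=-\int_\delta\omega$ and $M_1'=-\int_\delta d\omega/df$.

(a) Choose linear coordinates in which $x$ does not divide $f_{n+1}$. At the
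puncture where $y/x$ tends to $c$, the form $d\omega/df=-R\,dx/f_y$ has residue
$$
\frac{R_{n-1}(1,c)}{\partial_yf_{n+1}(1,c)}\neq0 .
$$
So no peripheral loop lies in $K$, and Theorem \ref{kernel} gives $K=\{1\}$.

(b) By Ilyashenko's theorem \cite{il69}, a form of $\An$ whose integrals over the
cycles of the fibers of a Morse-plus polynomial all vanish identically is exact.
Hence $K\neq F$, and $\kappa=1$ in (\ref{mu}). By Theorem \ref{kernel}, every
element of $K$ is contractible in $\bar S$.

Next, take $a,b,u,v$ as in Step 2 of Proposition \ref{cobound}. Put $\delta_1=b$
and $\delta_{k+1}=a\delta_ka^{-1}\delta_k^{-1}$. Then $\delta_k\in F^k$, and the
Campbell-Hausdorff formula gives
$$
V_{\delta_k}=\eps^k(\ad u)^{k-1}v+O(\eps^{k+1}).
$$
So $M_k\not\equiv0$ by Lemma \ref{sl2}. Since $M_k$ vanishes on $F^{k+1}$, we also
have $\delta_k\notin F^{k+1}$.

(c) The forms $\theta$ for which the return map is the identity make up a germ of
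an analytic set, which contains the exact forms. Suppose that it is larger. Then
it contains a holomorphic arc $df+\sum_{i\geq1}\eps^i\omega_i$ with some
$\omega_i$ not exact. Let $\omega_k$ be the first such form, and write the arc as
$df_\eps+\eps^k\omega_k+O(\eps^{k+1})$. Integrating along the leaves, we get
$$
h_\gamma=t-\eps^k\int_\gamma\omega_k+O(\eps^{k+1})\qquad(\gamma\in F).
$$
By Ilyashenko's theorem $K\neq F$. As $\delta\in K$, this contradicts Theorem
\ref{kernel}.
\end{proof}

The generic freeness proved in \cite{ilpy} can now be located on explicit lines
of $\An$, for all $n\geq2$.

\begin{coro}
Under the hypotheses of Theorem \ref{degn}{\rm(a)}, the holonomy group of the line
at infinity of $df+\eps\omega$ is free of rank $n$, for all $\eps\in\C$ outside a
countable set.
\end{coro}

\begin{proof}
For $\eps$ outside a finite set $E$, with $0\notin E$, the line at infinity minus
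$n+1$ points is a leaf. Let $\gamma$ be a non-contractible loop on this leaf for
$\eps=0$. For large $|t|$, the loop $\gamma^{n+1}$ lifts to a loop $\delta$ on
$f^{-1}(t)$. After rescaling, this punctured fiber is a small deformation of
$\{f_{n+1}=1\}$, which is an unramified covering of the leaf at infinity. So
$\delta$ is non-contractible.

By Theorem \ref{degn}(a), the holonomy along $\gamma^{n+1}$ is not the identity
for all small $\eps$. Therefore neither is the holonomy along $\gamma$. The Taylor
coefficients of the latter are holomorphic on the universal covering of
$\C\setminus E$, so it is the identity for at most countably many $\eps$. There
are countably many classes $\gamma$.
\end{proof}

\section{Non-persistence of Darboux identity cycles}

A \emph{Darboux form} in $\An$ is a non-zero form
\begin{equation}\label{darb}
\theta=f_1\cdots f_r\sum_{i=1}^r\lambda_i\frac{df_i}{f_i},\qquad
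\lambda_i\in\C,\quad \deg f_i\geq1,\quad \sum\deg f_i\leq n+1 .
\end{equation}
No assumption is made on the curves $f_i=0$. The case $r=1$ gives all Hamiltonian
forms, so the next theorem contains Conjecture \ref{conj2}.

\begin{theo}\label{darboux}
Let $n\geq1$, and let $\theta\in\An$ be a Darboux form or a non-zero limit of
Darboux forms. Then no cycle of $\theta$ is persistent. Moreover, for $\omega$
outside a countable union of proper algebraic subsets of $\An$, no cycle of
$\theta$ remains an identity cycle in the family $\theta+\eps\omega$.
\end{theo}

Before giving the proof, we show that a cycle cannot become contractible under a
small perturbation. This is known (compare \cite{il98}), and we include a short
argument.

\begin{lem}\label{novanish}
Let $\theta_j\to\theta$ in $\An$. Let $\delta_j$ be loops on leaves of $\theta_j$,
converging uniformly to a loop $\delta$ on a leaf of $\theta$. For large $j$, the
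loop $\delta_j$ is contractible in its leaf if and only if $\delta$ is.
\end{lem}

\begin{proof}
A null-homotopy of $\delta$ lifts to nearby leaves. Conversely, suppose that
infinitely many $\delta_j$ are contractible, and pass to this subsequence.

Let $X_j$ be the vector field with $\theta_j=i_{X_j}(dx\wedge dy)$. Its complex
time $\tau$ defines a flat metric $|d\tau|$ on the leaves. Covering $\delta$ by
finitely many flow boxes, we may assume that the $\delta_j$ are geodesic polygons
with uniformly Lipschitz parametrizations. Lift $\delta_j$ to the universal
covering of its leaf, which is homeomorphic to a plane. Let $H_j$ be the union of
this closed polygon and the relatively compact components of its complement. By
the maximum principle, all $H_j$ project into one ball $B\subset\C^2$.

Each $H_j$ is a finite simply connected Euclidean complex, whose links are
subcomplexes of a circle of length $2\pi$. In its length metric it is therefore a
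CAT(0) space \cite[Chapter II.5]{bh}. Contracting the polygon along geodesics to
its initial point gives null-homotopies which are uniformly Lipschitz for
$|d\tau|$.

On $B$, the fields $X_j$ and their derivatives are uniformly bounded. So the
projected homotopies are uniformly Lipschitz in $\C^2$. By Gronwall's inequality,
$|X_j|$ is bounded below on them by a positive constant. A subsequence converges
to a null-homotopy of $\delta$ which avoids the zeros of $\theta$. It is locally
contained in plaques, and hence lies in the leaf of $\delta$.
\end{proof}

Let $U_n\subset\An$ be the set of forms which have a persistent cycle. A
persistent cycle of $\theta$ gives closed loops on all nearby leaves of all nearby
forms. By Lemma \ref{novanish} these are cycles, and they are persistent. In
particular, $U_n$ is open.

Consider also a continuous family of loops $\delta_s$ on leaves of forms
$\theta_s$, $0\leq s\leq1$. Non-contractibility is an open and closed condition on
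$s$, by Lemma \ref{novanish}. So is the property that the return map is the
identity for all nearby forms, because the return map is holomorphic in the point
and the form jointly. Therefore:
\begin{equation}\label{transport}
\text{if $\delta_0$ is a persistent cycle, then so is $\delta_1$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{darboux}]
As $U_n$ is open, the first assertion follows once we know that $U_n$ contains no
Darboux form.

\medskip
\emph{Hamiltonian forms.} Suppose that $df\in U_n$. By openness, we may assume that
$f$ is Morse-plus of degree $n+1$ and that the persistent cycle lies on a regular
fiber. If $n\geq2$, choose linear coordinates in which $x$ does not divide
$f_{n+1}$. Theorem \ref{degn}(a) with $\omega=x^ndy$ gives a contradiction. If
$n=1$, then $f=xy+\text{const}$ in suitable affine coordinates, and the integral
of $x\,dy$ over any cycle is non-zero. This is again a contradiction.

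\medskip
\emph{Darboux forms.} Suppose that the form (\ref{darb}) has a persistent cycle
$\delta$. We shall move $\delta$ to a Hamiltonian form by a gradient flow, in the
spirit of \cite{sim}. Put $d_i=\deg f_i$. By openness, we may assume the following:
\begin{itemize}
\item $\sum d_i=n+1$;
\item the curves $f_i=0$ and the line at infinity form a simple normal crossing
divisor $D\subset\PP^2$, which $\delta$ avoids;
\item the $\lambda_i$ are linearly independent over $\Q$, and none of the numbers
$\lambda_1,\dots,\lambda_r,\sum d_i\lambda_i$ is real.
\end{itemize}
For $0\leq s\leq1$, put
$$
\lambda_i(s)=(1-s)\lambda_i+s,\qquad
\Omega_s=\sum\lambda_i(s)\frac{df_i}{f_i},\qquad
\theta_s=f_1\cdots f_r\,\Omega_s .
$$
The residues of $\Omega_s$ along the components of $D$ never vanish. As a section
of $\Omega^1(\log D)$, the form $\Omega_s$ therefore has no zeros on $D$. Its zero
set is a compact analytic subset of $W=\PP^2\setminus D\subset\C^2$, and so it is
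finite.

Consider the covering
$$
Y=\{(p,z)\in W\times\C^r:\ e^{z_i}=f_i(p)\ \text{for all }i\}
$$
of $W$. The function $\Phi_s=\sum\lambda_i(s)z_i$ is a primitive of $\Omega_s$ on
$Y$. Since $\int_\delta\Omega_0=0$ and the $\lambda_i$ are independent over $\Q$,
each $f_i$ has winding number zero along $\delta$. So $\delta$ lifts to a loop in
a level set $\Phi_0=c$.

The set $\{(s,p):\Omega_s(p)=0\}$ is semi-algebraic of real dimension at most one.
Hence the critical values of all the $\Phi_s$ form a subset of $\C$ of measure
zero. Moving $\delta$ to a nearby leaf, we may assume that $c$ is a regular value
of every $\Phi_s$.

Choose a Hermitian metric on the bundle $T\PP^2(-\log D)$. It induces a complete
metric on $W$, for which the forms $df_i/f_i$ are bounded. Let $\nu_s$ be the
shortest vector with $d\Phi_s(\nu_s)=1$; its length is $1/|\Omega_s|$. The equation
on $Y$
\begin{equation}\label{flow}
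\frac{d}{ds}(p,z)=-\frac{\partial\Phi_s}{\partial s}\,\nu_s
\end{equation}
preserves the condition $\Phi_s=c$. We claim that its solutions which start on
$\Phi_0=c$ exist for all $s\in[0,1]$.

Consider a solution defined on $[0,s_1)$. Let $B\subset W$ be a union of small
disjoint closed balls centered at the zeros of $\Omega_{s_1}$. For $s$ near $s_1$,
the norm $|\Omega_s|$ is bounded below outside $B$. Since
$\partial\Phi_s/\partial s$ is linear in $z$, the speed of the solution is at most
$C(1+|z|)$ there. Choose a smooth compactly supported map $\psi:W\to\C^r$ which
agrees on each ball with a branch of $(\log f_1,\dots,\log f_r)$. The function
$\zeta=z-\psi(p)$ is locally constant over $B$ and has bounded differential. Thus
$$
|d\zeta/ds|\leq C'(1+|\zeta|)
$$
for all $s$ near $s_1$, and $z$ remains bounded. The speed outside $B$ is then
bounded too. By completeness, the solution stays in a compact subset of $Y$. As
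$c$ is a regular value of $\Phi_{s_1}$, the solution extends to $s_1$. This proves
the claim.

The flow of (\ref{flow}) thus carries $\delta$ through a continuous family of loops
$\delta_s$ on leaves of $\theta_s$. By (\ref{transport}), $\delta_1$ is a
persistent cycle of $\theta_1=d(f_1\cdots f_r)$. This contradicts the Hamiltonian
case.

\medskip
\emph{Simultaneous destruction.} Let $\delta$ be an identity cycle of $\theta$, and
let $h(t;\eps\omega)$ be its return map for $\theta+\eps\omega$. The Taylor
coefficients of $h-t$ in $(t,\eps)$ are homogeneous polynomials in $\omega$. They
are not all zero, since $\delta$ is not persistent. So the forms $\omega$ which
preserve $\delta$ make up a proper algebraic subset of $\An$. By the identity
theorem, this subset is the same for all nearby loops on leaves of $\theta$. The
space of such loops is a separable metric space, so only countably many subsets
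occur.
\end{proof}

\end{document}
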